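\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Wh}{Wh}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\title{Weak pseudo-collars and the classification of homotopy collars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guilbault and Tinsley characterized pseudo-collarable manifolds of dimension at least $6$ by three conditions: inward tameness, perfect semistability, and the vanishing of a Wall obstruction. We show that the first two conditions alone are equivalent to the existence of an open version of a pseudo-collar, in every dimension $n\geq5$ and with no restriction on the groups involved. This follows from an existence and uniqueness theorem for a single neighborhood of infinity, which assumes neither inward tameness nor semistability. For $n\geq6$ that theorem also classifies genuine homotopy collars up to isotopy, and it implies the Guilbault--Tinsley theorem. Noncompact boundaries are allowed.
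\end{abstract}

\maketitle

\section{Introduction}

Siebenmann's thesis \cite{Si} determines which ends of manifolds of dimension $\geq6$ have a neighborhood $N\approx\partial N\times[0,\infty)$. Such an end has stable fundamental group, which rules out many interesting examples, Davis's exotic universal covers among them. To reach these, Guilbault \cite{Gui} relaxed the product structure. A manifold $N$ is a \emph{homotopy collar} if $\partial N$ is compact and is a deformation retract of $N$. A manifold is \emph{pseudo-collarable} if it has arbitrarily small homotopy collar neighborhoods of infinity. Guilbault and Tinsley \cite{GT3} proved that a one ended manifold $M^n$ with compact boundary, $n\geq6$, is pseudo-collarable exactly when
\begin{enumerate}
\item $M^n$ is inward tame,
\item the fundamental group at infinity $\pi_1(\e(M^n))$ is perfectly semistable, and
\item the Wall obstruction at infinity $\sigma_\infty(M^n)$ vanishes.
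\end{enumerate}

Two extensions have appeared since. Gu \cite{Gu} allows noncompact boundary, and Guilbault and Tinsley \cite{GT5} relax (2) to obtain `near pseudo-collars'. Both keep inward tameness, condition (3) and the bound $n\geq6$. In dimension five the argument of \cite{GT3} needs Freedman's disc embedding theorem, so the groups at infinity must be good \cite{FQ}. Amenable groups are now known to be good \cite{Kr}, but it has been announced that no group containing a nonabelian free group is \cite{OAI}.

In this paper we identify the structure that (1) and (2) provide by themselves. As in \cite{GT3}, manifolds are PL. Call a connected open neighborhood of infinity $O\subset\inte M^n$ a \emph{weak homotopy collar} if $\pi_1(O)$ is finitely presented and
\begin{itemize}
\item[$(*)$] for each $C\subset O$ that is closed in $M^n$, there is a homotopy of $O$ from the identity to a map into $O-C$, stationary outside some $C'\subset O$ that is closed in $M^n$.
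\end{itemize}
Thus $O$ deforms arbitrarily close to its frontier, while points near the frontier stay fixed. The interior of a homotopy collar is an example. We call $M^n$ \emph{weakly pseudo-collarable} if it contains arbitrarily small weak homotopy collars.

\begin{theorem}[Weak Pseudo-collarability Characterization Theorem]\label{WPCT}
A one ended $n$--manifold $M^n$ $(n\geq5)$ with compact boundary is weakly pseudo-collarable if and only if it satisfies conditions \textup{(1)} and \textup{(2)}.
\end{theorem}

We deduce this from a theorem about one neighborhood at a time. Let $N\subset\inte M^n$ be a connected clean neighborhood of infinity with $\partial N\neq\emptyset$. A connected subset of $N$ is \emph{full} if its inclusion is a $\pi_1$--isomorphism. We say that $N$ is \emph{perfect at infinity} if the preimages in $\widetilde N$ of the neighborhoods of infinity have pro-trivial reduced homology in degrees $0$ and $1$. A \emph{finite structure} on $N$ is a homotopy equivalence from a finite complex to $N$, taken up to simple homotopy equivalence.

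\begin{theorem}[Homotopy Collar Theorem]\label{HCT}
Let $n\geq5$. The interior of $N$ contains a full weak homotopy collar if and only if
\begin{enumerate}
\item[(a)] $N$ is finitely dominated, and
\item[(b)] $N$ is perfect at infinity.
\end{enumerate}
When these conditions hold:
\begin{enumerate}
\item[(i)] The full weak homotopy collar is unique. If $O$ and $O'$ are two of them, the inclusion of $O$ is isotopic to a PL homeomorphism onto $O'$, through open embeddings in $N$ that fix a neighborhood of infinity.
\item[(ii)] If $n\geq6$, the rule $B\mapsto(\overline{N-B}\hookrightarrow N)$ is a bijection from the ambient isotopy classes of full homotopy collar neighborhoods of infinity $B\subset\Int N$ to the finite structures on $N$. Thus $B$ exists if and only if the Wall obstruction $\sigma(N)$ vanishes, and then the classes correspond to the elements of $\Wh(\pi_1N)$.
\end{enumerate}
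\end{theorem}

\begin{remark}
Conditions (1) and (2) supply arbitrarily small $N$ satisfying (a) and (b), and (3) says that $\sigma(N)=0$ for all of them. So (ii) implies the theorem of \cite{GT3} and adds a classification to it. But Theorem \ref{HCT} asks for no finiteness of the neighborhoods smaller than $N$, and for no semistability. For instance, let $n\geq6$, and let $N$ be simply connected with finitely generated homology and pro-trivial $H_1$ at infinity. Then $N$ contains a simply connected homotopy collar, unique up to isotopy. Browder, Levine and Livesay \cite{BLL} treat the case of an end that is simply connected at infinity.
\end{remark}

\begin{remark}
Neither compact boundary nor one endedness is essential. We prove Theorem \ref{HCT} in a relative form, and Theorem \ref{general} extends Theorem \ref{WPCT} to all connected noncompact manifolds of dimension $\geq5$.
\end{remark}

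\begin{remark}
The word `weakly' cannot be dropped from Theorem \ref{WPCT}. Siebenmann \cite{Si} constructed ends that satisfy (1) and (2) but not (3). In dimension five even (1)--(3) do not give a PL pseudo-collar. If $X$ is Freedman's simply connected $4$--manifold with form $E_8\oplus E_8$, then $X\times\mathbb R$ has a PL structure and its ends satisfy (1)--(3). The boundary of a PL homotopy collar would have the cohomology ring of $X$, contrary to Donaldson's theorem \cite{Do}.
\end{remark}

A weak homotopy collar $O$ has a second, \emph{inner} end, whose neighborhoods are the sets $O-C$. By $(*)$ this end has \emph{stable} fundamental group. We will see that $N$ contains a full homotopy collar exactly when the inner end is collared. So what remains of the problem in dimension five is Siebenmann's original collaring problem. This gives genuine pseudo-collars in some cases with no goodness hypothesis. Recall that a map is \emph{acyclic} if it induces isomorphisms on homology with all local coefficients on its target.

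\begin{corollary}\label{five}
Let $M^5$ be one ended with compact boundary. Suppose its end is pointed pro-homotopy equivalent to a sequence $X_1\leftarrow X_2\leftarrow\cdots$ of acyclic maps between closed aspherical $4$--manifolds with hyperbolic or CAT(0) fundamental groups. Then $M^5$ is topologically pseudo-collarable.
\end{corollary}

\begin{remark}
We do not know whether Theorem \ref{WPCT} holds for $n=4$. The general position and engulfing arguments below both fail there.
\end{remark}

When $\pi_1(\e(M^n))$ is stable, Theorem \ref{WPCT} follows from the theory of open regular neighborhoods of Siebenmann, Guillou and H\"ahl \cite{SGH1,SGH2}. We borrow their plan of forming an increasing union of compressible neighborhoods. Their compression axiom forces stability, however, so it is not available here. Our main tool, Theorem \ref{compression}, replaces it by compression into neighborhoods that have the \emph{same fundamental group}. Its proof combines Stallings' engulfing method \cite{St} with Whitney moves made in $M^n$ itself. Working there, and not in a level of a handle decomposition, is what admits $n=5$. The preliminary improvement of neighborhoods follows \cite{Si,Gui}, the alteration of $2$--cells by spheres is an idea from \cite{GT4}, and the treatment of the boundary follows \cite{GG,Gu}. The adjective `weak' is taken from the weak collars of \cite{FQ}.

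\section{Definitions and terminology}\label{definitions}

\subsection{Algebraic preliminaries}

An inverse sequence of groups $\{\Gamma_i\}$ is \emph{perfectly semistable} if, after passing to a subsequence, its bonding maps can be factored as
\begin{equation}\label{ladder}
\Gamma_1\leftarrow G_1\leftarrow\Gamma_2\leftarrow G_2\leftarrow\cdots
\end{equation}
where each $G_i$ is finitely presented and each $G_{i+1}\to G_i$ is onto with perfect kernel. All the maps $G_j\to G_i$ then have perfect kernel \cite[Lemma 1]{Gui}. A sequence is \emph{pro-trivial} if each term receives the trivial map from some later term. We use two standard facts: a retract of a finitely presented group is finitely presented, and a surjection between finitely presented groups has normally finitely generated kernel.

By Wall \cite{Wa1}, a finitely dominated connected complex $X$ has finitely presented fundamental group $G$, and $C_*(\widetilde X)$ is chain equivalent to a bounded complex of finitely generated projective $\Z G$--modules. The Euler characteristic of that complex is $\sigma(X)\in\widetilde K_0(\Z G)$. The same statements hold for the chains of $X$ relative to a finite subcomplex; in particular the lowest nonzero relative homology module is finitely generated. A finite structure on $X$ exists if and only if $\sigma(X)=0$. Whitehead torsion relative to a fixed one then identifies the set of finite structures with $\Wh(G)$ \cite{Co}.

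\subsection{Topology of ends of manifolds}

Let $M$ be a connected noncompact PL $n$--manifold, $n\geq5$, with arbitrary boundary. We write $\Int$ and $\Fr$ for point-set interior and frontier, and $\inte$ for manifold interior. A \emph{clean} submanifold is a codimension $0$ submanifold that is a closed subset and whose frontier is compact, properly embedded and bicollared. We call $M$ \emph{inward tame} if each clean neighborhood of infinity deforms within itself into a compact set, or equivalently is finitely dominated \cite[Lemma 2.4]{GT2}. The condition $\sigma_\infty(M)=0$ says that each has finite homotopy type.

Fix a connected noncompact clean $N\subset M$ with $\Fr N\neq\emptyset$, and put $G=\pi_1(N)$. Let $A$ be the result of deleting from $N\cap\partial M$ an open collar of its boundary. We treat $A$ as part of infinity. \emph{The situation of the introduction is $A=\emptyset$, and a reader interested only in that case may ignore every mention of $\partial M$.}

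A \emph{neighborhood} will mean a subset of $N$ that contains the complement in $N$ of a compact subset of $N-A$. It is a \emph{clean neighborhood} if it is a clean submanifold and meets $\partial M$ in a regular neighborhood of $A$. Every neighborhood contains a clean one. If $U\subset\Int V$ are clean neighborhoods, then $\overline{V-U}$ is a compact cobordism between $\Fr V$ and $\Fr U$, and it is a product along $\partial M$. An \emph{isotopy of $V$} is a PL ambient isotopy with compact support in $\Int V-A$; we use the same letter for an isotopy and its final map.

For $X\subset N$, let $\widehat X$ be the preimage of $X$ in $\widetilde N$. Relative homology written without coefficients has $\Z G$ coefficients, so it is the integral homology of these preimages. Condition (b) says that the system $\{\widetilde H_q(\widehat U;\Z)\}$, indexed by the neighborhoods $U$, is pro-trivial for $q=0,1$. The case $q=0$ gives arbitrarily small clean $U$ with $\widehat U$ connected. Indeed, if $\widehat{U'}$ lies in one component of $\widehat U$, then the component of $U$ containing $U'$ has connected preimage.

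A \emph{homotopy collar} is a clean neighborhood $B\subset\Int N$ for which $\Fr B\hookrightarrow B$ is a homotopy equivalence. A \emph{weak homotopy collar} is a connected open neighborhood $O\subset\Int N$ that has finitely presented fundamental group, satisfies $(*)$, and meets $\partial M$ in the union of $A$ and an open collar on $\partial A$. Every subset of $O$ that is closed in $M$ lies in the interior of a clean neighborhood contained in $O$. We will prove Theorem \ref{HCT} with these definitions.

For a clean neighborhood $V$ and a local coefficient system $L$, set
\[
H^q(V,\e;L)=\varinjlim_U H^q(V,U;L),
\]
where $U$ runs over smaller clean neighborhoods. Lefschetz duality in the cobordisms $\overline{V-U}$ gives, in the limit,
\begin{equation}\label{duality}
H^q(V,\e;L)\cong H_{n-q}(V,\Fr V;L^w),
\end{equation}
where $w$ denotes twisting by orientations. For $V\subset\Int W$ there is an exact sequence
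\begin{equation}\label{les}
H^{q-1}(V,\e;L)\to H^q(W,V;L)\to H^q(W,\e;L)\overset{r}{\to}H^q(V,\e;L),
\end{equation}
and the restriction $r$ is dual to
\[
\rho\colon H_*(W,\Fr W;L^w)\to H_*(W,\overline{W-V};L^w)\cong H_*(V,\Fr V;L^w).
\]
We say that $V$ is \emph{null} in $W$, and write $V\prec W$, if $r=0$ in all degrees for every local system $L$ on $N$. This relation survives shrinking $V$, enlarging $W$, and applying an isotopy of $N$ to both.

We end the section by proving that (a) and (b) are necessary.

\begin{lemma}\label{exhaust}
A weak homotopy collar $O$ is a union of clean neighborhoods $V_k\subset\Int V_{k+1}$ such that $H^*(V_{k+1},\e;L)\to H^*(V_k,\e;L)$ is zero for every local system $L$ on $O$.
\end{lemma}

\begin{proof}
Apply $(*)$ with $C=V_k$, and take $V_{k+1}\supset C'$. The inclusion of pairs $(O,O-\Int V_{k+1})\to(O,O-\Int V_k)$ then deforms into the subspace. By excision $\rho=0$.
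\end{proof}

\begin{lemma}\label{telescope}
Let $\cdots\subset P_2\subset P_1\subset Y_1\subset Y_2\subset\cdots$ be nonempty polyhedra, and suppose the mapping telescope $Y$ of the $Y_k$ is connected. Assume that
\[
\varinjlim_j H^*(Y_{k+1},P_j;L)\to\varinjlim_j H^*(Y_k,P_j;L)
\]
is zero for every $k$ and every local system $L$ on $Y$. Then $H^*(Y;L)\cong\varinjlim H^*(P_j;L)$. Moreover, if $\widehat P_j$ is the preimage of $P_j$ in $\widetilde Y$, then $\{\widetilde H_q(\widehat P_j;\Z)\}$ is pro-trivial for $q=0,1$.
\end{lemma}

\begin{proof}
By the exact sequences of the pairs, the maps $H^q(Y_k;L)\to\varinjlim H^q(P_j;L)$ have pro-trivial kernels and zero cokernels. Milnor's $\varprojlim^1$ sequence gives the first assertion.

For the second, fix $j$ and let $L=C_q(\widehat P_j)/\partial C_{q+1}(\widehat P_j)$. The quotient map is a cocycle on $P_j$ with values in $L$, and it sends each cycle to its homology class. On some $P_i$ it is cohomologous to the restriction of a cocycle on $Y$. For $q\leq1$ the latter vanishes on reduced $q$--cycles, because $\widetilde Y$ is simply connected. Hence $\widetilde H_q(\widehat P_i;\Z)\to\widetilde H_q(\widehat P_j;\Z)$ is zero.
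\end{proof}

\begin{proposition}\label{necessity}
If $N$ contains a full weak homotopy collar $O$, then \textup{(a)} and \textup{(b)} hold.
\end{proposition}

\begin{proof}
Apply $(*)$ to a clean neighborhood $C$, and extend the homotopy by the identity. It pulls $N$ into the compact polyhedron $\overline{N-C}$, which proves (a). For (b), apply Lemma \ref{telescope} to the $V_k$ of Lemma \ref{exhaust} and a cofinal sequence of clean neighborhoods.
\end{proof}

\section{Tight neighborhoods}

Let $E$ be a connected clean submanifold of an $n$--manifold, and let $P\subset E$ be a compact polyhedron of dimension $\leq n-3$ that misses the ambient boundary. To \emph{carve out} $P$ is to replace $E$ by $E'=\overline{E-R}$, where $R$ is a regular neighborhood of $\Fr E\cup P$ in $E$. By general position, $E'\hookrightarrow E$ and $\Fr E'\hookrightarrow R$ are isomorphisms on $\pi_0$ and $\pi_1$. By excision, $(E',\Fr E')$ has the homology of $(E,\Fr E\cup P)$. The first two lemmas are standard; compare \cite{Si,Gui}.

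\begin{lemma}\label{pione}
Suppose $\Fr E\neq\emptyset$ and $\pi_1(E)$ is finitely presented. By carving out arcs and $2$--discs one obtains $E'$ with connected frontier and $\pi_1(\Fr E')\cong\pi_1(E')\cong\pi_1(E)$.

Suppose also that $E\subset\Int E_0$, with $E_0$ clean and connected, and that $\phi\colon\pi_1(E)\to\Gamma$ is a surjection onto a finitely presented group whose kernel dies in $E_0$. Then by adding $2$--handles to $E'$ in $\inte E_0$ one obtains $E''$ with $\pi_1(\Fr E'')\cong\pi_1(E'')\cong\Gamma$, such that $E'\hookrightarrow E''$ induces $\phi$.
\end{lemma}

\begin{proof}
Carve out arcs until the frontier is connected and its fundamental group maps onto $\pi_1(E)$. The kernel of this map is normally generated by finitely many loops. Since $n\geq5$, these bound disjoint properly embedded discs, which we carve out.

By van Kampen's theorem $\pi_1(\overline{E_0-E'})\cong\pi_1(E_0)$. So finitely many loops in $\Fr E'$ that normally generate $\ker\phi$ bound disjoint embedded discs in $\overline{E_0-E'}$. Add regular neighborhoods of these discs to $E'$.
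\end{proof}

\begin{lemma}\label{discs}
Let $Z$ be a connected $n$--manifold, and let $F$ be a compact connected codimension $0$ submanifold of $\partial Z$ with $\pi_1(F)\cong\pi_1(Z)$. Suppose $2\leq k\leq n-3$ and $H_j(\widetilde Z,\widetilde F;\Z)=0$ for $j\leq k-2$. Then every element of $H_k(\widetilde Z,\widetilde F;\Z)$ is represented by a lift of a properly embedded $k$--disc in $Z$ with boundary in $\inte F$.
\end{lemma}

\begin{proof}
The pair $(Z,F)$ is $\max(1,k-2)$--connected. We claim that the Hurewicz map in degree $k$ is onto. For $k=2$ this is the Hurewicz theorem. For $k\geq3$, the map $\pi_k(\widetilde Z,\widetilde F)\to\pi_k(\widetilde Z/\widetilde F)$ is onto by homotopy excision, and $\pi_k\to H_k$ is onto for any $(k-2)$--connected space.

Now use Hudson's embedding theorem \cite[Theorem 8.2]{Hu}: if $k\leq n-3$ and $(Q^n,\partial Q)$ is $(2k-n+1)$--connected, then every map $(D^k,\partial D^k)\to(Q,\partial Q)$ is homotopic as a map of pairs to a proper embedding. It applies to $Q=\inte Z\cup\inte F$, because $2k-n+1\leq k-2$.
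\end{proof}

\emph{From here to the end of Section \ref{proofHCT}, $N$ satisfies \textup{(a)} and \textup{(b)}.} For $k\geq1$, call a clean neighborhood $V\subset\Int N$ \emph{$k$--tight} if $V$ and $\Fr V$ are full and $(V,\Fr V)$ is $k$--connected. In the language of \cite{GT3}, it is a full generalized $k$--neighborhood. \emph{Tight} means $(n-3)$--tight. If $V$ is $1$--tight and lies in the interior of a full clean neighborhood $W$, then $\overline{W-V}$ is full by van Kampen's theorem. We use this without further comment.

\begin{lemma}\label{tighten}
Every full clean neighborhood has a tight one in its interior. Moreover, if $2\leq k\leq n-3$ and $V_0\prec V$ are $(k-1)$--tight, then there is a $k$--tight $V'\subset V$ with $V_0\subset\Int V'$.
\end{lemma}

\begin{proof}
Lemma \ref{pione} gives a $1$--tight neighborhood. Suppose $V$ is $(k-1)$--tight. By (a), the module $H_k(V,\Fr V)\cong H_k(N,\overline{N-V})$ is finitely generated. Represent a generator by a disc, using Lemma \ref{discs}, and carve it out. The result is $(k-1)$--tight, and its $H_k$ is the quotient by that generator. After finitely many steps we reach a $k$--tight neighborhood.

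For the second assertion let $Z=\overline{V-V_0}$, and consider the exact sequence
\[
H_{j+1}(V_0,\Fr V_0)\to H_j(Z,\Fr V)\to H_j(V,\Fr V)\overset{\rho}{\to}H_j(V_0,\Fr V_0).
\]
It shows that $H_j(Z,\Fr V)=0$ for $j\leq k-2$. Since $\rho=0$ in degree $k$, it also shows that our generator comes from $H_k(Z,\Fr V)$. So the disc can be chosen in $Z$. After carving, $\rho$ is still zero in degree $k$, because the new $H_k$ is a quotient of the old one. Hence the step can be repeated.
\end{proof}

\begin{lemma}\label{projective}
Let $V$ be tight. Then $H^q(V,\e;L)=0$ for all $q\neq2$ and all $L$. The module $\Pi(V)=H_{n-2}(V,\Fr V)$ is finitely generated and projective, and it represents $(-1)^n\sigma(N)$. The $\Z G$--chain complex of $(V,\Fr V)$ is equivalent to $\Pi(V)$, placed in degree $n-2$.
\end{lemma}

\begin{proof}
The vanishing for $q\geq3$ follows from \eqref{duality}. For $q\leq1$ it holds because $(V,U)$ is $1$--connected whenever $\widehat U$ is connected. So with any coefficients the homology of $(V,\Fr V)$ lies in degree $n-2$. The chain complex of this pair is that of $(N,\overline{N-V})$, so it is equivalent to a bounded complex of finitely generated projectives with Euler characteristic $\sigma(N)$. After splitting off the terms below degree $n-2$, we have a resolution of $\Pi(V)$ which shows that $\operatorname{Tor}_1(\Pi(V),-)=0$. Thus $\Pi(V)$ is finitely presented and flat, hence projective. The other assertions follow.
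\end{proof}

The next proposition is the only place where the degree $1$ part of (b) is used.

\begin{proposition}\label{null}
Every full clean neighborhood $W$ contains a tight $V\prec W$.
\end{proposition}

\begin{proof}
By Lemma \ref{tighten} we may assume that $W$ is tight, and it suffices to find a full clean $T\prec W$. Choose a clean $U\subset\Int W$ with $\widehat U$ connected, so small that $\overline{W-U}$ carries a generating set of $\Pi(W)$. By \eqref{duality} and Lemma \ref{projective}, the map $H^2(W,U;L)\to H^2(W,\e;L)$ is onto for every $L$. Put $Q=H_2(W,U)$. Then $H^2(W,U;L)=\Hom_{\Z G}(Q,L)$, so every class is obtained by change of coefficients from the class $u\in H^2(W,U;Q)$ corresponding to the identity. It is therefore enough to make $u$ vanish in $H^2(T,\e;Q)$.

Consider the exact sequence
\[
\pi_2(W)=H_2(\widetilde W;\Z)\overset{p}{\longrightarrow}Q\longrightarrow H_1(\widehat U;\Z).
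\]
By (b) there is a clean $U'\subset U$ with $\widehat{U'}$ connected and $H_1(\widehat{U'};\Z)\to H_1(\widehat U;\Z)$ zero. Then $H_2(W,U')\to Q$ takes values in $\operatorname{im}p$. So the image of $u$ in $H^2(W,\e;Q)$ comes from $H^2(W,\e;\operatorname{im}p)$. Since $H^3(W,\e;\ker p)=0$, it even comes from $H^2(W,\e;\pi_2W)$. After shrinking $U'$ we thus have
\[
d\in H^2(W,U';\pi_2W)\quad\text{with}\quad p_*d=u\ \text{ in }H^2(W,U';Q).
\]
Carve arcs out of $U'$, if necessary, so that $R=\overline{W-U'}$ is connected. Since $(W,\Fr W)$ is $2$--connected, $\pi_2(R)\to\pi_2(W)$ is onto.

Triangulate $(W,U')$, represent $d$ by a cocycle, and let $Y$ be the union of $U'$ and the $2$--skeleton. Define $f\colon Y\to W$ to be the inclusion on $U'$ and on the $1$--skeleton. On each of the finitely many remaining $2$--simplices $s$, let $f$ be a map into $R$ that differs from the inclusion by the sphere $-d(s)$. Then $f$ is a $\pi_1$--isomorphism, and
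\[
f^*u=u-p_*d=0\quad\text{in }H^2(Y,U';Q).
\]
As $n\geq5$, a homotopy rel $U'$ makes $f$ an embedding with $f(Y-U')\subset\inte R$. Let $T$ be a regular neighborhood of $f(Y)$.
\end{proof}

\begin{proposition}\label{recognition}
A subset $O\subset N$ is a full weak homotopy collar if and only if it is the union of tight neighborhoods $V_1\prec V_2\prec\cdots$.
\end{proposition}

\begin{proof}
Suppose $O$ is such a union. It is open and full, and it meets $\partial M$ as required. Let $Z=\overline{V_{k+1}-V_k}$. By excision and the Hurewicz theorem, $(V_{k+1},Z)$ is $(n-3)$--connected and $\pi_{n-2}(V_{k+1},Z)=\Pi(V_k)$. The obstructions to deforming $V_{k+1}$ into $Z$ rel $\Fr V_{k+1}$ lie in
\[
H^j\bigl(V_{k+1},\Fr V_{k+1};\pi_j(V_{k+1},Z)\bigr).
\]
By Lemma \ref{projective} these groups vanish for $j\neq n-2$. For $j=n-2$ the obstruction is the homomorphism $\rho\colon\Pi(V_{k+1})\to\Pi(V_k)$, which is zero. So the deformation exists, and we extend it over $O$ by the identity. Any $C\subset O$ that is closed in $M$ lies in some $\Int V_k$, since $C-\Int V_1$ is compact. This proves $(*)$.

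Conversely, let $O$ be a full weak homotopy collar. By Lemma \ref{exhaust}, each clean neighborhood in $O$ is null in all sufficiently large ones. So we need only find arbitrarily large tight neighborhoods in $O$. By induction and the second part of Lemma \ref{tighten}, it is enough to find arbitrarily large $1$--tight ones.

Let $V\subset O$ be a clean neighborhood and $E=O-\Int V$. By $(*)$ there is a map $s\colon O\to E$ that is the identity on $E'=O-\Int V'$, for some clean $V'\subset O$ with $V\subset\Int V'$. Since $O$ is connected, $E'$ lies in one component of $E$. The other components are compact and miss $\partial M$, so they can be added to $V$. We may thus consider only those $V$ and $V'$ for which $E$ and $E'$ are connected.

Form the adjunction space $\overline{V'-V}\cup_{\Fr V'}O$. It is obtained from $O$ by attaching finitely many cells. It contains $E=\overline{V'-V}\cup E'$, and $s$ defines a retraction onto $E$. Hence $\pi_1(E)$ is finitely presented, and likewise $\pi_1(E')$. The map $\pi_1(E')\to\pi_1(O)=G$ is onto by $(*)$, and $s$ shows that its kernel dies in $E$. Lemma \ref{pione}, applied in the manifold $O$, gives $E''\subset\Int E$ with $E''$ and $\Fr E''$ full. By van Kampen's theorem $O-\Int E''$ is a $1$--tight neighborhood, and it contains $V$.
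\end{proof}

\section{The Compression Theorem}

In general a neighborhood cannot be isotoped into all smaller ones. We now show that a null tight neighborhood can be isotoped into every tight one.

\begin{theorem}[Compression Theorem]\label{compression}
Let $W$ be a full clean neighborhood, and let $V,D\subset\Int W$ be tight, with $V\prec W$.
\begin{enumerate}
\item[(i)] There is an isotopy of $W$ that carries $V$ into $\Int D$.
\item[(ii)] If $V_0\prec V_1$ are tight and $V_1\subset\Int V\cap\Int D$, the isotopy can be chosen to fix $V_0$.
\end{enumerate}
\end{theorem}

Put $Z=\overline{W-D}$ and $Q=H_2(W,D)$, and let $u\in H^2(W,D;Q)$ correspond to the identity of $Q$. Our task is to move $V$ off $Z$. We first do this for $2$--dimensional polyhedra. Let $X$ denote $\inte W$ in case (i), and $\inte W-V_1$ in case (ii).

\begin{lemma}\label{whitney}
Let $K_0\subset K$ be closed subpolyhedra of $X$ such that $\dim K\leq2$, $K_0\cap Z=\emptyset$, and $K-K_0$ has compact closure in $X$. If $u$ restricts to zero in $H^2(K,K_0;Q)$, then an isotopy with compact support in $X$ moves $K$ off $Z$.
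\end{lemma}

\begin{proof}
A compact connected $n$--dimensional cobordism that is $r$--connected relative to one end, with $r\leq n-4$, has a handle decomposition on that end without handles of index $\leq r$ \cite[Theorem 3]{Wa2}. Apply this to $(Z,\Fr D)$ with $r=1$. Let $C_*$ be the handle chain complex over $\Z G$, so that $Q=C_2/\partial C_3$. Let $D_2$ be the union of $D$, a collar on $\Fr D$, and the $2$--handles. Let $\Delta$ be the union of the cocores of the $2$--handles, and put $X_2=X\cap\inte D_2$. Then $X_2-\Delta$ has the homotopy type of $D$ in case (i), and of $\overline{D-V_1}$ in case (ii). Both $X_2-\Delta$ and $X_2$ are full.

The other handles have cocores of dimension $\leq n-3$, so general position lets us push $K$ into $X_2$. Triangulate $(K,K_0)$, and arrange that $\Delta$ meets $K$ transversely, in the interiors of $2$--simplices. The equivariant intersection numbers form a cochain $c\in C^2(K,K_0;C_2)$ whose reduction to $Q$ represents $u$. By hypothesis, therefore,
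\[
c=\delta a+\partial b,\qquad a\in C^1(K,K_0;C_2),\quad b\in C^2(K,K_0;C_3).
\]
Both $a$ and $b$ are finite sums of \emph{elementary} cochains, which take a value $\pm g\cdot(\text{handle})$ on one simplex and vanish on the others.

Two kinds of isotopy of $X$ change $c$. Pushing the middle of an edge along an arc and then across a cocore changes $c$ by $\delta$ of an elementary cochain. Pushing the middle of a $2$--simplex along an arc and then across the core of a $3$--handle pipes the simplex to a copy of the attaching sphere; this changes $c$ by $\partial$ of an elementary cochain. Either sign can be obtained. So can any $g\in G$, with the arc otherwise missing $K\cup\Delta$, because $X_2-\Delta$ is full. We may thus assume that $c=0$.

Now the points of $\Delta$ on each $2$--simplex $s$ cancel in pairs, with null-homotopic Whitney circles. Work in the manifold obtained from $X_2$ by deleting $K-\inte s$. The deleted set has codimension at least $3$, so this manifold and the complement of $\Delta$ in it are still full. The Whitney Lemma for a $2$--manifold and an $(n-2)$--manifold requires just that $n\geq5$ and that removing the $(n-2)$--manifold not change $\pi_1$ \cite[Theorem 5.12 and page 72]{RS}. It therefore removes all the intersections. Finally push the compact set $K\cap Z$ out of the $2$--handles and then out of the collar.
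\end{proof}

We also need Stallings' Engulfing Theorem (\cite{St}, \cite[Theorem 4.2.1]{Ru}). \emph{Let $Y$ be a PL $n$--manifold without boundary, $E\subset Y$ an open set, and $P$ a closed subpolyhedron of dimension $\leq p\leq n-3$ with $P-E$ compact. If $(Y,E)$ is $p$--connected, there is a compactly supported isotopy $g$ of $Y$ with $P\subset g(E)$.}

\begin{proof}[Proof of Theorem \ref{compression}(i)]
Let $V^+\subset\Int W$ be $V$ together with an exterior collar on $\Fr V$. It too is tight and null in $W$. By uniqueness of regular neighborhoods, a preliminary isotopy supported near $\partial M$ lets us assume that $V^+\cap\partial M\subset\Int D$. Then $Z\cap V^+$ is a compact subset of $\inte W$.

Triangulate the open manifold $\inte W$ so that it meets $V^+$ in a subcomplex. Let $S=\inte W-\Int V^+$, and let $\Lambda$ be the union of $S$ and the $(n-3)$--skeleton. Let $K$ consist of the simplices of the barycentric subdivision that miss $\Lambda$. Then $K\subset V^+$ and $\dim K\leq2$. Each simplex of the subdivision is the join of a face in $\Lambda$ and a face in $K$, one of which may be empty.

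\begin{claim}\label{c1}
There is an isotopy $f$ with compact support in $X$ such that $Z'=f^{-1}(Z)$ misses $K$.
\end{claim}

Since $V^+\prec W$, the class $u$ vanishes in $H^2(V^+,U;Q)$ for some clean neighborhood $U\subset\Int V\cap\Int D$. Let $U^*\subset\Int D$ be a regular neighborhood of $U\cup(V^+\cap\partial M)$ in $V^+$. It deformation retracts to $U$, so $u$ vanishes in $H^2(V^+,U^*;Q)$. Also $\overline{V^+-U^*}$ is a compact subset of $X$. Lemma \ref{whitney} applies with $K_0=K\cap U^*$, and proves the claim.

The set $Z'\cap V^+$ is again compact in $\inte W$. Let $J$ be the union of the finitely many simplices of the subdivision that lie in $V^+$ and meet $Z'$. Let $P$ be the intersection of $J$ with the original $(n-3)$--skeleton. Thus $J\cap\Lambda\subset S\cup P$.

\begin{claim}\label{c2}
There is an isotopy $g$ with compact support in $\inte V^+$ such that $S\cup P\subset g(W-V)$.
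\end{claim}

Put $Y=\inte V^+$ and $E=Y-V$. The pair $(Y,E)$ has the homotopy type of $(V^+,\Fr V^+)$, so it is $(n-3)$--connected. Engulf $P\cap Y$. The set $S$ is not moved, and it misses $V$. This proves the claim.

The compact set $Z'\cap J$ misses $K$. Stretching along join lines, as in \cite[Lemma 8.1]{St}, pushes it into any given neighborhood of $J\cap\Lambda$. This isotopy $t$ fixes $\Lambda$ and is supported in the simplices of the subdivision that meet $J$. By Claim \ref{c2} we can arrange that $t(Z')\subset g(W-V)$. Then $ft^{-1}g(V)$ misses $Z$, as required.
\end{proof}

\begin{corollary}\label{interpolate}
If $V$ is tight, $W$ is full and $V\prec W$, then $V\prec V'\prec W$ for some tight $V'$.
\end{corollary}

\begin{proof}
Proposition \ref{null} gives tight neighborhoods $D\prec D'\prec W$. Let $h$ be an isotopy of $W$ with $h(V)\subset\Int D$, and put $V'=h^{-1}(D')$.
\end{proof}

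\begin{proof}[Proof of Theorem \ref{compression}(ii)]
We check that each of the four isotopies above can be made to fix $V_0$. The preliminary one can fix $V_1$, since $V^+\cap\partial M$ and $D\cap\partial M$ are regular neighborhoods of $V_1\cap\partial M$. Choose the triangulation so that $V_0$ and $V_1$ also meet $\inte W$ in subcomplexes.

Since $H^1(V_1,\e;Q)=0$, the sequence \eqref{les} shows that $H^2(V^+,V_1;Q)$ injects into $H^2(V^+,\e;Q)$. So in Claim \ref{c1} we may take $U=V_1$ and apply Lemma \ref{whitney} to $(K\cap X,K_0\cap X)$. Then $f$ fixes $V_1$. It follows that $Z'$ misses $V_1$ and that $J$ misses $\Int V_1$. No simplex of the subdivision meets both $J$ and $V_0$, so $t$ fixes $V_0$.

It remains to treat $g$. By Corollary \ref{interpolate} there are tight neighborhoods $V_1\succ T_1\succ T_2\succ\cdots$ with $V_0\prec T_k$ for all $k$. Let $T=\bigcap T_k$. The set $V^+-T$ is the increasing union of the full sets $\overline{V^+-T_k}$, so it is full. Furthermore
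\[
H_*(V^+,V^+-T)=\varinjlim H_*(T_k,\Fr T_k)=0,
\]
since the maps $\rho$ in this direct system are zero. Hence $V^+-T\hookrightarrow V^+$ is a homotopy equivalence. As $P$ misses $T$, Claim \ref{c2} may be proved with $Y=\inte V^+-T$. Then $g$ fixes $T\supset V_0$.
\end{proof}

\section{Proof of Theorem \ref{HCT}}\label{proofHCT}

Necessity of (a) and (b) is Proposition \ref{necessity}. Assume that they hold. Proposition \ref{null} gives a tight $V_1\prec N$. Repeated use of Corollary \ref{interpolate} gives tight neighborhoods $V_1\prec V_2\prec\cdots$, all null in $N$. By Proposition \ref{recognition} their union is a full weak homotopy collar.

We turn to (i). Say that a set is \emph{deep} in an open set $\Omega$ if it lies in $V$ for some tight $V\prec V'\subset\Omega$.

\begin{claim}\label{c3}
Let $O$ and $O'$ be full weak homotopy collars, and let $C\subset O$ be closed in $M$. There is an isotopy $h$ of $N$ such that $h(C)$ is deep in $h(O)\cap O'$. It can be chosen to fix any given set that is deep in $O\cap O'$.
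\end{claim}

Suppose the set to be fixed lies in $T_0$, where $T_0\prec T_1\subset O\cap O'$ are tight. By Proposition \ref{recognition} there are tight $T_2\prec T_3\subset O$ with $C\cup T_1\subset\Int T_2$ and $T_3\prec N$. There is also a tight $D\subset O'$ with $T_1\subset\Int D$. Compress $T_3$ into $D$ by Theorem \ref{compression}(ii), fixing $T_0$. Then $h(C)\subset h(T_2)\prec h(T_3)\subset h(O)\cap O'$. If nothing is to be fixed, use Theorem \ref{compression}(i). This proves the claim.

Write $O=\bigcup V_k$ and $O'=\bigcup V_k'$ as in Proposition \ref{recognition}. We construct isotopies $g_m$ of $N$ and increasing sets $C_m\subset O$, closed in $M$, such that $g_m(C_m)$ is deep in $g_m(O)\cap O'$. Claim \ref{c3} gives $g_1$, with $C_1=V_1$. Then alternate the following two steps, with $k\to\infty$. In each, the isotopy $h$ is chosen to fix $g_m(C_m)$.
\begin{itemize}
\item Apply the claim to the pair $(g_m(O),O')$ and the set $g_m(C_m\cup V_k)$. Put $g_{m+1}=hg_m$ and $C_{m+1}=C_m\cup V_k$.
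\item Apply the claim to the pair $(O',g_m(O))$ and the set $C=g_m(C_m)\cup V'_k$. Put $g_{m+1}=h^{-1}g_m$ and $C_{m+1}=g_{m+1}^{-1}(C)$.
\end{itemize}
The interiors of the $C_m$ cover $O$, those of the $g_m(C_m)$ cover $O'$, and nothing in $C_m$ moves after stage $m$. So the concatenated isotopies converge on $O$ to a PL homeomorphism onto $O'$. They all fix any neighborhood in $C_1$ that is fixed by the first one. This proves (i).

Now let $n\geq6$. If $B$ is a homotopy collar, then $\overline{N-B}\hookrightarrow N$ is a finite structure, and it clearly depends only on the isotopy class of $B$. In particular $\sigma(N)=0$.

\begin{claim}\label{c4}
If $\sigma(N)=0$, then $N$ contains a full homotopy collar.
\end{claim}

Choose tight $V\prec W$. By Lemma \ref{projective}, $\Pi(V)$ is stably free. Carving a small unknotted proper $(n-3)$--disc out of $V$ keeps it tight and null in $W$, and adds a summand $\Z G$ to $\Pi(V)$. So we may assume that $\Pi(V)$ is free. By \eqref{les} and Lemma \ref{projective},
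\[
H^2(W,V;L)\cong H^2(W,\e;L),\qquad H^3(W,V;L)\cong H^2(V,\e;L),
\]
and the other cohomology groups of $(W,V)$ vanish. For $L=\Z G$, duality shows that the first module is projective and the second is free. The finite free cochain complex of $(W,V)$ is therefore equivalent to its cohomology. Dualizing, we find that $H_2(W,V)$ is projective, $H_3(W,V)$ is free of finite rank, and there is no other homology.

Since $3\leq n-3$, Lemma \ref{discs} represents a basis element of $H_3(\overline{W-V},\Fr V)$ by an embedded $3$--disc. Replace $V$ by a regular neighborhood of its union with this disc. The new neighborhood is $1$--tight, since the disc has codimension at least $3$. The relative homology of $W$ changes only by the loss of that basis element. After finitely many such steps we reach a $1$--tight $B\subset\Int W$ for which the only homology of $(W,B)$ is the projective module $H_2(W,B)\cong H_2(W,V)$. Hence $H^q(W,B;L)\to H^q(W,\e;L)$ is an isomorphism for all $q$ and $L$. By \eqref{les} and \eqref{duality}, $H_*(B,\Fr B)=0$. So $B$ is a homotopy collar, and the claim is proved.

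Let $B$ and $B'$ be full homotopy collars. Both are tight, and both are null in $N$ by \eqref{duality}. By the Compression Theorem we may isotope $B'$ into $\Int B$. Let $Z=\overline{B-B'}$. Then $\Fr B\hookrightarrow Z$ is a homotopy equivalence and $\Fr B'\hookrightarrow Z$ is a $\pi_1$--isomorphism. By duality $Z$ is an $h$--cobordism, and it is a product along $\partial M$. The finite structures of $B$ and $B'$ differ by
\[
\tau(\overline{N-B'},\overline{N-B})=\tau(Z,\Fr B)\in\Wh(G).
\]
If they agree, then $Z$ is a product by the $s$--cobordism theorem \cite[Chapter 6]{RS}, so $B$ and $B'$ are ambient isotopic. This proves injectivity in (ii).

Finally, every element of $\Wh(G)$ is the torsion of an $h$--cobordism on $\Fr B$. That $h$--cobordism is invertible, so it embeds in a collar of $\Fr B$ in $B$. Removing it leaves a full homotopy collar whose finite structure differs from that of $B$ by the given element. Together with Claim \ref{c4}, this proves surjectivity. \qed

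\section{Proof of Theorem \ref{WPCT}}

We prove a version for arbitrary $M$. Call $M$ \emph{weakly pseudo-collarable} if it has arbitrarily small neighborhoods of infinity that are finite disjoint unions of weak homotopy collars, each with its own pair $(N,A)$. Call a pair $(N,A)$ \emph{perfectly semistable} if it has a cofinal sequence of connected clean neighborhoods whose fundamental groups form a perfectly semistable sequence. Call $M$ \emph{peripherally perfectly semistable} if it has arbitrarily small clean neighborhoods of infinity all of whose components are noncompact and give perfectly semistable pairs. This is the condition of Gu \cite{Gu}, with the groups in \eqref{ladder} finitely presented as in \cite{GT3}. For one ended $M$ with compact boundary these notions reduce to those of the introduction, so the following contains Theorem \ref{WPCT}.

\begin{theorem}\label{general}
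A connected noncompact $n$--manifold $M$ $(n\geq5)$ is weakly pseudo-collarable if and only if it is inward tame and peripherally perfectly semistable. If in addition $n\geq6$ and $\sigma_\infty(M)=0$, the weak homotopy collars can be taken to be interiors of homotopy collars.
\end{theorem}

The last sentence recovers the existence theorems of \cite{GT3,Gu}.

\begin{proof}
Suppose the two conditions hold. It suffices to find a weak homotopy collar for each perfectly semistable pair $(N,A)$. Choose a cofinal sequence of connected clean neighborhoods $U_i$ whose groups $\Gamma_i=\pi_1(U_i)$ fit into \eqref{ladder}. By inward tameness the $\Gamma_i$ are finitely presented. The map $\Gamma_{i+1}\to G_i$ is onto, and its kernel dies in $U_i$. So Lemma \ref{pione} gives a connected clean neighborhood $N_i\subset U_i$ with $\pi_1(N_i)\cong G_i$. For large $j$, the inclusion $U_j\subset N_i$ induces the surjection $\Gamma_j\to G_i$, up to conjugation.

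Let $K_j$ be the kernel of that surjection. The preimage of $U_j$ in $\widetilde N_i$ is connected, with fundamental group $K_j$. The map $K_{j+1}\to K_j$ factors through the perfect group $\ker(G_j\to G_i)$, so it is zero on $H_1$. Thus $N_i$ satisfies (b), and it satisfies (a) by inward tameness. Theorem \ref{HCT} provides a weak homotopy collar $O_i\subset N_i$ with $\pi_1(O_i)\cong G_i$. If $n\geq6$ and $\sigma_\infty(M)=0$, it provides a homotopy collar.

Conversely, suppose that $M$ is weakly pseudo-collarable. The homotopies $(*)$, extended by the identity, pull each clean neighborhood of infinity into a compact set. So $M$ is inward tame. Let $O$ be one of the weak homotopy collars in a small neighborhood of infinity, and let $(N,A)$ be its pair. By Lemmas \ref{exhaust} and \ref{telescope}, this pair has arbitrarily small connected clean neighborhoods. Choosing one inside each such $O$ gives a clean neighborhood of infinity in $M$. So it is enough to prove that $(N,A)$ is perfectly semistable.

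Let $U$ be a connected clean neighborhood for $(N,A)$. Choose a neighborhood of infinity in $M$ that is a finite disjoint union of weak homotopy collars and misses the compact set $\Fr U\cup\overline{(U\cap\partial M)-A}$. Let $O'$ be the union of its components that lie in $U$. Working in each component separately, take an exhaustion $V'_k$ of $O'$ as in Lemma \ref{exhaust}, and a cofinal sequence of clean neighborhoods $U'_j\subset\Int V'_1$. Put
\[
Y_k=A\cup V'_k,\qquad P_j=A\cup U'_j,
\]
and let $Y$ be the telescope of the $Y_k$. (When $A=\emptyset$, this is just $O'$ up to homotopy.)

Regular neighborhoods of the $P_j$ are cofinal among the neighborhoods for $(N,A)$. So some $P_j$ lies in one component of $P_1$, and it follows that $Y$ is connected. Up to homotopy $Y$ is $O'$ with finitely many cells attached, so $\pi_1(Y)$ is finitely presented. Since $V'_k\cap A$ deformation retracts to $U'_j\cap A$, excision gives $H^*(Y_k,P_j;L)\cong H^*(V'_k,U'_j;L)$. Hence Lemma \ref{telescope} applies to $Y$.

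The inclusion of any sufficiently small neighborhood into $U$ factors through $Y$ up to homotopy. Repeating the construction, we obtain a sequence \eqref{ladder} in which $\Gamma_i=\pi_1(U_i)$ and each $G_i$ is the fundamental group of such a $Y$. By Lemma \ref{telescope}, for fixed $i$ and large $j$ the maps $\Gamma_j\to G_i$ are onto, and their kernels $K_j$ have pro-trivial abelianizations. Therefore $G_{i+1}\to G_i$ is onto. Its kernel is the image of $K_j$ for every large $j$, so that kernel is perfect.
\end{proof}

We finish by returning to one ended manifolds with compact boundary. Suppose the inner end of a weak homotopy collar $O$ has a neighborhood $E\approx F\times[0,\infty)$, with $F$ bicollared. By $(*)$, applied with the subcollars of $E$, the inclusion $E\hookrightarrow O$ is a homotopy equivalence. Since $O$ deformation retracts to $B=O-\Int E$, it follows that $B$ is a homotopy collar. This argument is valid for topological as well as PL collars. Conversely, if $N$ contains a full PL homotopy collar $B$, then Theorem \ref{HCT}(i) shows that every full weak homotopy collar in $N$ is PL homeomorphic to $\Int B$, and so has collared inner end.

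\begin{proof}[Proof of Corollary \ref{five}]
The hypothesis makes $M^5$ inward tame \cite[Lemma 2.4]{GT2}. An acyclic map is onto on $\pi_1$ with perfect kernel, so we have \eqref{ladder} with $G_i=\pi_1(X_i)$. Let $O_i$ be the weak homotopy collars constructed above, and let $O_i\to X_i$ induce the isomorphism $\pi_1(O_i)\cong G_i$. For every $\Z G_i$--module $L$ consider
\[
H^*(X_i;L)\to H^*(O_i;L)\to\varinjlim_j H^*(U_j;L)\cong\varinjlim_j H^*(X_j;L).
\]
Since $X_i$ is aspherical, the composition is induced by the bonding maps, so it is an isomorphism. The second arrow is an isomorphism by Lemmas \ref{exhaust} and \ref{telescope}. Hence $O_i\to X_i$ is a homotopy equivalence. By $(*)$, the inner end of $O_i$ is then pro-homotopy equivalent to $X_i$. So it has stable fundamental group and finitely dominated neighborhoods; that is, it is tame in Siebenmann's sense.

By the wrapping up theorem \cite[Chapter 17]{HR}, a tame end of dimension $\geq5$ with the homotopy type of $X$ has an open neighborhood that is the infinite cyclic cover, induced from $S^1$, of a closed manifold homotopy equivalent to $X\times S^1$. A homotopy equivalence between closed aspherical manifolds of dimension $\geq5$ is homotopic to a homeomorphism if the fundamental group is a product of hyperbolic and CAT(0) groups \cite{BL}. So the inner end of $O_i$ has a neighborhood homeomorphic to $X_i\times\mathbb R$. By the preceding paragraph each $O_i$ contains a topological homotopy collar.
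\end{proof}

\end{document}
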